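\documentclass[pra,twocolumn,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{bm}
\usepackage{physics}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\al}{\bm{\alpha}}
\newcommand{\be}{\bm{\beta}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\title{High-harmonic generation driven by quantum light:\\
error bounds for the Husimi average without a mean-field approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
High-harmonic spectra driven by quantum light are usually computed by averaging laser-driven spectra over the Husimi distribution of the driver. We bound the error of this prescription for every state of $k$ temporal modes, any number of emitters and every positive observable of the target and the harmonics, with back-action and dipole fluctuations fully included. The bounds are governed by the fraction $\eta$ of the driving mode that reaches the target. First, no quantum state raises any yield above its Husimi average by more than a factor $(1-\eta)^{-k}$, at any photon number. Second, if the laser-driven yield is smooth to relative accuracy $\delta$, a trace-preserving correction factor gives the exact yield with a relative error of order $\delta^{1-\eta}$, up to logarithms. The exponent is optimal, and no such estimate holds at $\eta=1$. Third, phase-randomized bright squeezed vacuum requires no smoothness assumption. For $2\times10^{11}$ photons, the yield generated within two decades of the mean intensity equals its Husimi value to $2\times10^{-8}$ for any target, even if the loss is only $10^{-7}$. We also show that the Stark phase held responsible for a loss of unitarity above $10^4$ atoms cancels to first order against the phase of the forward-scattered field.
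\end{abstract}

\maketitle

\section{Introduction}

Bright squeezed vacuum (BSV) has become intense enough to drive high-harmonic generation (HHG)~\cite{Rasputnyi}. This raises the question of whether a nonclassical driver can produce a spectrum that no fluctuating laser can. Most calculations use the prescription of Gorlach et al.~\cite{Gorlach}, known as the diagonal approximation, in which the response to coherent pulses is averaged over the Husimi function of the driver. Since this average describes a classical source, the question is answered by determining its error.

Gonz\'alez-Monge, Reibnitz Willemann and Feist~\cite{GMF} formulated the prescription for normalizable temporal modes and derived a correction factor to it. For a one-dimensional model atom at $10^{14}$~W/cm$^2$, they found numerically that this factor lies within $10^{-4}$ to $10^{-3}$ of unity. Their derivation replaces the emitted field by a coherent state. This mean-field step has no error estimate, and they report that it stops conserving probability for $N\gtrsim10^4$ atoms. The prescription is therefore not controlled for macroscopic targets.

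Later work has examined particular cases. Gothelf et al.~\cite{Gothelf} benchmarked the prescription on a coherently driven one-band model. They found small relative errors in the spectrum, and errors in quadrature variances that grow with emitter density. Zhou et al.~\cite{Zhou} showed that Wigner averaging is exact for Gaussian drivers when radiation reaction is neglected. Fully quantized calculations are available for two-level emitters~\cite{Li,delaPena}. Outside strong-field physics, convergence to a mixture of classical drives has been proved in the quasi-classical limit~\cite{Correggi}, and Pereira et al.~\cite{Pereira} bounded the output of a general channel from its action on coherent states. The latter bounds depend on the input energy and control absolute errors. HHG calls for \emph{relative} errors of very small yields at about $10^{11}$ photons. We know of no such bound for general drivers and targets.

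Here we obtain such bounds without solving or approximating the dynamics. We use only the fact that the target receives a fraction $\eta<1$ of the driving mode. This gives an unconditional limit on any quantum enhancement, Eq.~\eqref{eq:I}. It also gives our main result, Eq.~\eqref{eq:II}, a two-sided error bound with optimal exponent whose constants depend on neither the photon number nor the atom number. For phase-randomized BSV we obtain a bound that holds for every target, Eq.~\eqref{eq:III}.

Several ingredients are known. Imperfect mode matching to an atom is equivalent to a beam splitter~\cite{Tey,Gavalda}. The formal series that undoes Husimi smoothing belongs to the ordering calculus of Cahill and Glauber~\cite{Cahill}. The decomposition behind Eq.~\eqref{eq:I} is a bosonic counterpart of Chiribella's formula for measure-and-prepare channels~\cite{Chiribella}; see Ref.~\cite{Lami} for related Gaussian bounds. Isolating one coefficient of a positive photon-number series is the idea behind decoy states~\cite{Decoy}, and complex interpolation has been used to invert loss in classical statistics~\cite{Moitra}.

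Section~\ref{sec:theory} sets up the problem and states the general bounds. Section~\ref{sec:results} evaluates them, treats BSV and establishes optimality, and Sec.~\ref{sec:conclusions} concludes. The longer proofs are in the appendices.

\section{Theoretical framework}
\label{sec:theory}

We start from the Hamiltonian used in Ref.~\cite{GMF},
\begin{equation}
H=H_\mathrm{A}+H_\mathrm{F}+\bm d\cdot\bm E(\bm 0).
\label{eq:H}
\end{equation}
Here $H_\mathrm{F}$ is the free field, $H_\mathrm{A}$ describes any number of emitters, which may interact, and $\bm d$ is their total dipole. Self-energy terms and an ultraviolet cutoff may be included, as we need only that $H$ generates a unitary evolution. Initially, $k$ temporal modes with annihilation operators $b_1,\dots,b_k$ are in an arbitrary state $\rho$. All other modes are empty, and the target is uncorrelated with the field.

\subsection{Temporal modes and coupling efficiency}
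\label{sec:eta}

At the origin, the field involves only the three electric-dipole waves at each frequency:
\begin{equation}
\begin{gathered}
\bm E(\bm 0)=\int_0^\infty\!\dd\omega\,\sqrt{J(\omega)}\,\bm a_\mathrm{d}(\omega)+\mathrm{H.c.},\\
J(\omega)=\frac{\hbar\omega^3}{6\pi^2\epsilon_0c^3}.
\end{gathered}
\end{equation}
The components of $\bm a_\mathrm{d}(\omega)$ are canonical bosonic operators. The space of dipole waves is invariant under free evolution. Hence $H$ is the sum of a Hamiltonian for the target and the dipole waves, and a free Hamiltonian for all other waves.

Write the field of the $i$th driving mode at the target as $\bm g_i(t)=\int_0^\infty\dd\omega\,\tilde{\bm g}_i(\omega)e^{-i\omega t}$, so that $[\bm a_\mathrm{d}(\omega),b_i^\dagger]=\tilde{\bm g}_i/\sqrt J$. The projections of the driving modes onto the dipole waves have the Gram matrix
\begin{equation}
T_{ij}=\int_0^\infty\!\dd\omega\,
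\frac{\tilde{\bm g}_i^*(\omega)\cdot\tilde{\bm g}_j(\omega)}{J(\omega)} ,
\label{eq:T}
\end{equation}
and the complementary projections have the Gram matrix $1-T$. In a mode basis where $T$ is diagonal, with eigenvalues $\eta_i$, we therefore have $b_i=\sqrt{\eta_i}\,b_i'+\sqrt{1-\eta_i}\,b_i''$. The $b_i'$ are orthonormal dipole modes and the $b_i''$ are orthonormal uncoupled modes. The target thus receives $\rho$ through beam splitters of transmissivities $\eta_i$.

Let $\mathcal B_\eta(\rho\otimes\tau)$ be the state transmitted by $k$ beam splitters of transmissivity $\eta$ whose second input ports are in the state $\tau$. The pure-loss channel is $\mathcal L_\eta(\rho)=\mathcal B_\eta(\rho\otimes\ketbra{0})$. Since $\mathcal L_{\eta_i}=\mathcal L_{\eta_i/\eta}\circ\mathcal L_\eta$, we may use any common value $\eta\ge\max_i\eta_i$ and count the remaining loss as part of the target.

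\subsection{Time evolution}

As in Ref.~\cite{GMF}, we take the driving modes to have no spectral weight at the harmonic frequencies of interest. The uncoupled waves at those frequencies then stay in the vacuum. The exact final state of the target and the harmonic field consequently has the form
\begin{equation}
\rho_\mathrm{out}=\Lambda[\mathcal L_\eta(\rho)],
\label{eq:structure}
\end{equation}
where $\Lambda$ is a quantum channel independent of $\rho$. It contains ionization, depletion of the driver, incoherent emission and field-mediated interactions to all orders.

Equation~\eqref{eq:structure}, with $0<\eta<1$, is the only property of the dynamics that the bounds use. It also holds for an extended gas or solid, where Eq.~\eqref{eq:H} does not apply. In that case $\eta$ is the transmission of the optics between source and target, $\rho$ is the state at the source, and $\Lambda$ includes propagation through the medium.

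\subsection{HHG spectrum}

Let $O\ge0$ be an observable of the output, possibly unbounded. The spectrum corresponds to the field energy in a frequency window. Other examples are ionization probabilities and coincidence rates of harmonic photons. We write $Y=\Tr(O\rho_\mathrm{out})$ for the exact yield, and $S(\al)$ for the exact yield when the driver is the coherent state $\ket{\al}$. The diagonal approximation is
\begin{equation}
Y_Q=\int\dd[2k]{\al}Q(\al)S(\al),\quad
Q(\al)=\frac{\expval{\rho}{\al}}{\pi^k}.
\end{equation}
This is the yield of the classical mixture $\int Q(\al)\ketbra{\al}$, which contains on average $k$ more photons than $\rho$.

Let $G_\nu(\bm\xi)=(\pi\nu)^{-k}e^{-|\bm\xi|^2/\nu}$, and define
\begin{equation}
Q_\nu=Q*G_\nu,\qquad \av{f}_\nu=\int\dd[2k]{\al}Q_\nu(\al)f(\al),
\end{equation}
with $Q_0=Q$. We assume throughout that $\av S_\nu$ is finite for all $\nu\ge0$.

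To connect $Y$ with $Y_Q$, we add $n$ photons of classical noise per mode,
\begin{equation}
\rho_n=\int\dd[2k]{\bm\xi}G_n(\bm\xi)D(\bm\xi)\rho D^\dagger(\bm\xi),
\end{equation}
where $D$ is the displacement operator. Let $y(n)$ be the exact yield for the driver $\rho_n$. If $\chi(\bm\lambda)$ is the normally ordered characteristic function of $\rho$, that of $\rho_n$ is $\chi(\bm\lambda)e^{-n|\bm\lambda|^2}$. The Glauber--Sudarshan function of $\rho_{1+\nu}$ is thus $Q_\nu$, and
\begin{equation}
y(0)=Y,\qquad y(1+\nu)=\av S_\nu\quad(\nu\ge0).
\label{eq:ends}
\end{equation}
Laser-driven data determine $y$ for $n\ge1$, and the task is to extrapolate to $n=0$.

Loss makes this extrapolation stable. The $k$-mode thermal state with $\mu$ photons per mode is
\begin{equation}
\tau_\mu=\sum_{m\ge0}W_m(\mu)\Pi_m,\quad
W_m(\mu)=\frac{\mu^m}{(1+\mu)^{m+k}},
\label{eq:thermal}
\end{equation}
where $\Pi_m$ projects onto total photon number $m$. Set $r=\eta/(1-\eta)$. The states $\mathcal L_\eta(\rho_n)$ and $\mathcal B_\eta(\rho\otimes\tau_{rn})$ both have the characteristic function $\chi(\sqrt\eta\bm\lambda)e^{-n\eta|\bm\lambda|^2}$, so they are equal. By linearity and monotone convergence,
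\begin{equation}
y(n)=\sum_{m\ge0}W_m(rn)\,y_m,\qquad y_m\ge0,\quad y_0=Y,
\label{eq:series}
\end{equation}
where $y_m=\Tr\{O\Lambda[\mathcal B_\eta(\rho\otimes\Pi_m)]\}$.

At $n=1$ the weights are $W_m(r)=(1-\eta)^k\eta^m$. Keeping only the term $m=0$ gives our first result: \emph{for every driver, target and $O\ge0$,}
\begin{equation}
Y\le\frac{Y_Q}{(1-\eta)^k}.
\label{eq:I}
\end{equation}
The bound is multiplicative, so it applies equally to the plateau and to the exponentially small signal beyond the cutoff.

The same argument applies to the states themselves. The output for the Husimi mixture is
\begin{equation}
\rho_\mathrm{out}^Q=(1-\eta)^k\rho_\mathrm{out}+[1-(1-\eta)^k]\rho'
\label{eq:states}
\end{equation}
for some state $\rho'$. Its trace distance $\frac12\|\rho_\mathrm{out}^Q-\rho_\mathrm{out}\|_1$ from the exact output is therefore at most $k\eta$. This limits the influence of the driver's nonclassicality on every measurement of the target and the harmonics.

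\subsection{Correction factor}

A much stronger, two-sided bound holds when the laser-driven yield varies slowly with $\al$. Let $\Delta=\sum_i\partial_{\alpha_i}\partial_{\alpha_i^*}$ and fix an integer $p\ge1$. Let $F(\al)$ be a real $C^{2p}$ function with $\av{|\Delta^jF|}_\nu<\infty$ for all $0\le j\le p$ and $\nu\ge0$. It may be $S$ itself or a model for it, such as a semiclassical calculation. Define
\begin{equation}
Y_p=\sum_{j=0}^{p-1}\frac{(-1)^j}{j!}\av{\Delta^jF}_0 .
\label{eq:Yp}
\end{equation}

Our main result is the following. \emph{Let $R>0$, $\Gamma\ge0$ and $0<\delta<1$ be such that, for all $\nu\ge0$,}
\begin{subequations}
\label{eq:hyp}
\begin{gather}
\av S_\nu\le Re^{\Gamma\nu},\qquad
\sum_{j=0}^{p-1}\frac{|\av{\Delta^jF}_0|}{j!}\le R,
\label{eq:hypa}\\
\max\left\{\av{|S-F|}_\nu,\ \frac{\av{|\Delta^pF|}_\nu}{p!}\right\}
\le\delta Re^{\Gamma\nu}.
\label{eq:hypb}
\end{gather}
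\end{subequations}
\emph{Then}
\begin{equation}
|Y-Y_p|\le2^{p+2}\left(\frac{4K}{1-\eta}\right)^{\!k}
e^{3\Gamma K/(2\eta)}\,\delta^{1-\eta}R,
\label{eq:II}
\end{equation}
\emph{where}
\begin{equation}
K=\frac{1+\eta}{1-\eta}+2\eta(1-\eta)\ln\frac1\delta .
\label{eq:K}
\end{equation}

The proof is given in Appendix~\ref{app:proof}. Equation~\eqref{eq:series} continues $y(n)$ analytically to $\re n>-1/(2r)$, while the laser-driven data control it on $\re n>1/2$. The point $n=0$ lies between these two lines, a fraction $1-\eta$ of the way from the first to the second. The three-lines theorem then produces the exponent.

Condition~\eqref{eq:hypa} sets the scale $R$ of the yield, and condition~\eqref{eq:hypb} defines the small parameter. Both involve only the response to coherent pulses. They are averaged conditions, so $S$ may have zeros, and the factor $e^{\Gamma\nu}$ relaxes them far from the amplitudes on which $Q$ is concentrated.

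Two choices of $F$ are useful. For $p=1$ and $F$ the semiclassical dipole spectrum, $Y_1$ is the formula of Refs.~\cite{Gorlach,GMF}. Equation~\eqref{eq:II} then transfers the accuracy of a smooth semiclassical model from laser pulses to every quantum driver.

For $F=S$, we can write $Y_p=\int Q\,C\,S$ with the state-independent correction factor
\begin{equation}
C(\al)=1-\frac{\Delta S}{S}+\frac{\Delta^2S}{2S}-\dots,
\label{eq:C}
\end{equation}
truncated after $p$ terms. Suppose that, for some $0<\theta<1$,
\begin{equation}
\av{|\Delta^jS|}_\nu\le\theta^j\,Y_Q\,e^{\Gamma\nu}
\quad(0\le j\le p,\ \nu\ge0).
\label{eq:theta}
\end{equation}
Then Eq.~\eqref{eq:hyp} holds with $R=e^\theta Y_Q$ and $\delta=\theta^p/p!$, and $|Y_p-Y_Q|\le(e^\theta-1)Y_Q$. For fixed $p>1/(1-\eta)$, and $\Gamma\ln(1/\theta)$ bounded as $\theta\to0$, the remainder in Eq.~\eqref{eq:II} is $o(\theta)Y_Q$. Hence
\begin{equation}
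\frac{Y}{Y_Q}=1-\frac{\av{\Delta S}_0}{Y_Q}+o(\theta),
\qquad \frac{|\av{\Delta S}_0|}{Y_Q}\le\theta,
\label{eq:leading}
\end{equation}
uniformly over all drivers and targets that satisfy Eq.~\eqref{eq:theta}. This identifies the leading quantum correction for every $\eta<1$.

\subsection{Many-atom case}

The number of atoms appears nowhere in Eqs.~\eqref{eq:I}, \eqref{eq:states} and~\eqref{eq:II}. For the closely spaced ensemble of Ref.~\cite{GMF}, which is described by Eq.~\eqref{eq:H}, even $\eta$ has its single-atom value. An overall factor $N^2$ in $S$ drops out of Eq.~\eqref{eq:theta}. Collective effects can therefore weaken the bound only by making the laser-driven yield vary more rapidly with the amplitude. The bound concerns relative errors of positive yields, so it is compatible with absolute errors in variances that grow with density~\cite{Gothelf}.

Probability is conserved at every order. For $O=1$ we have $S\equiv1$, so that $C\equiv1$ for all $N$.

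Reference~\cite{GMF} attributes its loss of trace at $N\gtrsim10^4$ to the ac Stark phase in the overlap of atomic states driven at neighboring amplitudes. Appendix~\ref{app:stark} shows that, within the mean-field ansatz itself, the forward-scattered field cancels this phase to first order in the amplitude difference. The ansatz remains approximate, but this first-order phase does not make it lose probability.

\section{Results}
\label{sec:results}

We now specialize to one temporal mode with mean photon number $\bar n$. All numbers below are evaluations of the analytical bounds.

\subsection{Limit on quantum enhancement}

For a beam of effective area $A$ and normalized spectral amplitude $u(\omega)$, one has $|\tilde{\bm g}|^2=\hbar\omega|u|^2/(4\pi\epsilon_0cA)$~\cite{GMF}. Equation~\eqref{eq:T} then gives the familiar overlap with the dipole wave~\cite{Tey,Gavalda},
\begin{equation}
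\eta=\frac{3\pi c^2}{2A}\int_0^\infty\!\dd\omega\,\frac{|u(\omega)|^2}{\omega^2}
\approx\frac{3\lambda_0^2}{8\pi A},
\end{equation}
where the last form is for a narrow band around the wavelength $\lambda_0$.

For the tight focus of Ref.~\cite{GMF}, with $\lambda_0=800$~nm and $A=1~\mu$m$^2$, we find $\eta\approx0.076$. No state of this mode can raise any yield of the model~\eqref{eq:H} by more than $9\%$ above its Husimi average. For a Gaussian waist $w_0=20~\mu$m, with $A=\pi w_0^2/2$, the limit falls to $1.3\times10^{-4}$. Both limits hold for any atom number and any intensity.

The derivation in Sec.~\ref{sec:eta} carries over to a linear nanophotonic environment, with emitter-centered modes~\cite{Feist} in place of dipole waves. Take a dipole along a fixed axis and a narrow-band pulse. The structure multiplies $|\tilde{\bm g}|^2$ by the intensity enhancement $\mathcal E$, and $J$ by the total Purcell factor $F_\mathrm{P}$, so that $\eta=\eta_\mathrm{free}\,\mathcal E/F_\mathrm{P}$.

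Reference~\cite{GMF} proposes ultrasmall mode volumes as a route to quantum effects. Equations~\eqref{eq:I} and~\eqref{eq:states} add a second requirement, which is efficient coupling of the incident pulse. If $\eta\ll1$, a classical source reproduces the output to within trace distance $\eta$, however small the mode volume is.

\subsection{Size of the correction}

To interpret $\theta$, consider $S=\sum_{m=0}^qc_mx^m$ with $x=|\alpha|^2$ and $c_m\ge0$. For $j\le m$ we have $0\le\Delta^jx^m\le q^{2j}x^{m-j}$, and higher derivatives vanish. Chebyshev's association inequality and Jensen's inequality give
\begin{equation}
\av{x^{m-j}}_\nu\le\frac{\av{x^m}_\nu}{\av{x^j}_\nu}\le\frac{\av{x^m}_\nu}{\bar n^j}.
\end{equation}
Together with $\partial_\nu\av S_\nu=\av{\Delta S}_\nu$, this proves Eq.~\eqref{eq:theta} with $\theta=\Gamma=q^2/\bar n$, whatever the photon statistics. For a general response, $\sqrt{\theta\bar n}$ thus plays the role of an effective order of nonlinearity.

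As an illustration, take $\bar n=2\times10^{11}$ as in Ref.~\cite{GMF}. Assume that Eq.~\eqref{eq:theta} holds with an effective order of $100$, so that $\theta=5\times10^{-8}$, and allow $\Gamma=10^{-3}$. Equation~\eqref{eq:II} then gives the following remainders.
\begin{center}
\begin{tabular}{cccc}
\hline\hline
$\eta$ & $p$ & $K$ & bound on $|Y-Y_p|/Y_Q$\\
\hline
$0.08$ & $2$ & $6.2$ & $1\times10^{-11}$\\
$0.5$ & $4$ & $38.2$ & $2\times10^{-11}$\\
$0.8$ & $10$ & $67.6$ & $8\times10^{-10}$\\
\hline\hline
\end{tabular}
\end{center}
In each case $|Y/Y_Q-1|<5.1\times10^{-8}$. The first row covers the geometry of Ref.~\cite{GMF}, and the others cover macroscopic media behind lossy optics. The value of $\theta$ is an input here. We have not computed it for a particular atom.

\subsection{Bright squeezed vacuum}

For BSV with a random carrier-envelope phase, the smoothness condition can be dropped. Both $\mathcal L_\eta(\rho)$ and the attenuated Husimi mixture are then diagonal in photon number, with probabilities $P_m$ and $P_m^Q$. Therefore
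\begin{equation}
Y=\sum_mP_mO_m,\qquad Y_Q=\sum_mP_m^QO_m,
\label{eq:sums}
\end{equation}
where $O_m=\Tr\{O\Lambda[\ketbra m]\}\ge0$. The same sums apply to phase-stable BSV if the yield does not depend on the phase.

Appendix~\ref{app:bsv} proves that, \emph{for $\bar n\ge1$ and every $m\ge1$ with $(1-\eta)m\ge6\ln m+12$,}
\begin{equation}
\left|\ln\frac{P_m}{P_m^Q}\right|\le\frac2m+\frac{m}{2\eta\bar n^2}.
\label{eq:III}
\end{equation}
The two sums in Eq.~\eqref{eq:sums} thus agree term by term, however irregularly $O_m$ depends on $m$.

In the window $10^{-2}\le m/(\eta\bar n)\le10^2$, the right side of Eq.~\eqref{eq:III} is at most $250/(\eta\bar n)$. For a mean intensity of $10^{14}$~W/cm$^2$, this window spans $10^{12}$ to $10^{16}$~W/cm$^2$. Take $\bar n=2\times10^{11}$ and any $\eta$ between $0.07$ and $1-10^{-7}$. The condition on $m$ then holds throughout the window. The yield generated there agrees with its Husimi value to a relative accuracy of $2\times10^{-8}$. This holds for any target, including an optically thick one.

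\subsection{Optimality}

Consider idealized targets that respond to the quadrature $X=b+b^\dagger$ of the attenuated mode. Any bounded nonnegative function of $X$ is realized by some pair $\Lambda$, $O$. Let the driver be a phase-stable squeezed vacuum whose $X$ variance is $v$, with $v\to0$ as $\bar n\to\infty$. At the target, $X$ is a centered Gaussian of variance $1-\eta+\eta v$. For the Husimi mixture its variance is $1+\eta+\eta v$.

First let the yield be the probability that $|X|<x_0$. In the limits $x_0\to0$ and $v\to0$,
\begin{equation}
\frac{Y}{Y_Q}\to\sqrt{\frac{1+\eta}{1-\eta}}=1+\eta+O(\eta^2).
\end{equation}
Equation~\eqref{eq:I} is therefore sharp to first order in $\eta$. Every coherent state has unit variance, so in this limit BSV outperforms all classical drivers by at least a factor $(1-\eta)^{-1/2}$.

Next let the yield be the mean of $1+\cos\kappa X$, and set $\delta=e^{-\kappa^2/2}$. Then
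\begin{equation}
S(\alpha)=1+\delta\cos(2\kappa\sqrt\eta\,\re\alpha).
\end{equation}
Conditions~\eqref{eq:hyp} hold for any $p$ with $F=1$, $R=2$ and $\Gamma=0$. A Gaussian integral gives
\begin{equation}
Y-Y_p=\delta^{1-\eta+\eta v}\ \longrightarrow\ \delta^{1-\eta}\qquad(v\to0).
\end{equation}
The exponent in Eq.~\eqref{eq:II} thus cannot be increased.

At $\eta=1$ the same example gives $Y\to2$ and $Y_Q\le1+\delta$, with $\delta$ as small as we like. A large photon number and a smooth laser-driven response therefore do not by themselves justify the diagonal approximation. Some further input is required, and any fixed loss is enough.

\section{Conclusions}
\label{sec:conclusions}

We have bounded the error of the Husimi average in the exact quantum dynamics, for arbitrary multimode drivers and any number of emitters. A nonclassical driver can enhance a yield by at most $(1-\eta)^{-k}$. When the laser-driven yield is smooth, the leading correction is $-\int Q\,\Delta S$, and the remainder obeys a bound with the optimal exponent $1-\eta$. For phase-randomized BSV, the average is accurate at HHG photon numbers regardless of the target. The absence of quantum effects in the spectrum, argued in Refs.~\cite{Gorlach,GMF} within mean-field theory, thus holds without that approximation under explicit conditions, including in the many-atom regime.

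The results have three limits. They reduce quantum driving to laser driving, and the accuracy of a semiclassical model for laser pulses enters as an input. The small geometric value of $\eta$ applies to targets described by a single dipole, while extended media require an actual loss before the target. Finally, the geometric value does not cover conditioning on the transmitted driver~\cite{Lewenstein,Imai}, because such a measurement reaches the uncoupled waves. Conditioning, efficient coupling and driving with many modes ($k\eta\gtrsim1$) are the routes to large quantum effects that Eq.~\eqref{eq:states} leaves open.

\appendix

\section{Proof of the two-sided bound}
\label{app:proof}

\subsection{Complex thermal weights}

For $\re\mu>-1/2$, define
\begin{equation}
w(\mu)=\frac1{|1+\mu|-|\mu|}=\frac{|1+\mu|+|\mu|}{1+2\re\mu}
\end{equation}
and $\hat\mu=w(\mu)|\mu|$. Then $1+\hat\mu=w(\mu)|1+\mu|$, so that
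\begin{equation}
|W_m(\mu)|=w(\mu)^k\,W_m(\hat\mu).
\label{eq:absW}
\end{equation}
For $0\le u\le1$, the triangle inequality gives $|1+\mu|-|\mu|\le|1+u\mu|-u|\mu|$. Neither $w$ nor $\hat\mu$ therefore increases when $\mu$ is replaced by $u\mu$.

On the line $1+2\re\mu=1/K$, write $s=\im\mu$. There $|\mu|\le|1+\mu|$ and $1\le(|1+\mu|+|\mu|)^2\le2+4s^2$. It follows that
\begin{equation}
\begin{gathered}
w(\mu)\le2K\sqrt{1+s^2},\\
r\le\frac{K-1}2\le\hat\mu\le K(1+2s^2).
\end{gathered}
\label{eq:line}
\end{equation}
The lower bounds use $w\ge K$, $|\mu|\ge(1-1/K)/2$ and $K\ge1+2r$.

\subsection{Analytic continuation}

A series $\sum_mW_m(\mu)a_m$ is $(1+\mu)^{-k}$ times a power series in $\mu/(1+\mu)$. If it converges absolutely for all large real $\mu$, it is holomorphic on $\re\mu>-1/2$. By Eqs.~\eqref{eq:ends}, \eqref{eq:series} and~\eqref{eq:absW}, $y$ is thus holomorphic on $\re n>-1/(2r)$, and
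\begin{equation}
|y(n)|\le w(\mu)^k\,y(\hat\mu/r),\qquad\mu=rn.
\label{eq:cont1}
\end{equation}

A second series follows from $\tau_\nu=\int G_\nu(\bm\xi)\ketbra{\bm\xi}$, which gives
\begin{equation}
Q_\nu(\al)=\sum_m\frac{W_m(\nu)}{\pi^k}\Tr[\rho D(\al)\Pi_mD^\dagger(\al)].
\end{equation}
Each trace is nonnegative. If $\av{|f|}_\nu<\infty$ for all $\nu\ge0$, then $\av f_\nu$ extends holomorphically to $\re\nu>-1/2$, with
\begin{equation}
|\av f_\nu|\le w(\nu)^k\av{|f|}_{\hat\nu}.
\label{eq:cont2}
\end{equation}
By the identity theorem, $y(1+\nu)=\av S_\nu$ on this whole half-plane.

For $f=\Delta^jF$ with $j<p$, we also have
\begin{equation}
\partial_\nu\av f_\nu=\av{\Delta f}_\nu .
\label{eq:heat}
\end{equation}
To see this, take $\nu>0$ real, where $\partial_\nu Q_\nu=\Delta Q_\nu$. Locally uniformly in $\nu$, the first and second derivatives of $Q_\nu$ are bounded by a constant times $Q_{\nu'}$ for a larger $\nu'$, because the same is true of $G_\nu$. We may therefore differentiate under the integral, integrate by parts against a smooth cutoff, and remove the cutoff by dominated convergence. The identity theorem extends Eq.~\eqref{eq:heat} to $\re\nu>-1/2$.

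\subsection{Bounds on two lines}

Define
\begin{equation}
h(n)=y(n)-\sum_{j=0}^{p-1}\frac{(n-1)^j}{j!}\av{\Delta^jF}_0,
\label{eq:h}
\end{equation}
so that $h(0)=Y-Y_p$. We work in the strip $-n_-\le\re n\le n_+$, where
\begin{equation}
n_+=\frac{1+1/K}2,\qquad n_-=\frac{1-1/K}{2r}.
\end{equation}
Write $t=\im n$ and $B=2K/(1-\eta)$.

On the right edge, set $\nu=n-1$. Taylor's formula and Eq.~\eqref{eq:heat} give
\begin{multline}
h(n)=\av{S-F}_\nu\\
+\frac{\nu^p}{(p-1)!}\int_0^1\!\dd u\,(1-u)^{p-1}\av{\Delta^pF}_{u\nu}.
\end{multline}
Equations~\eqref{eq:cont2} and~\eqref{eq:hypb}, with the monotonicity of $w$ and $\hat\nu$ along rays, imply
\begin{equation}
|h(n)|\le\delta R\,(1+|\nu|^p)\,w(\nu)^ke^{\Gamma\hat\nu}.
\end{equation}
Here Eq.~\eqref{eq:line} applies with $s=t$. Since $\re\nu\le0$, we have $|2-n|^2\ge1+|\nu|^2\ge1+t^2$, and hence $1+|\nu|^p\le\sqrt2\,|2-n|^p$. Therefore
\begin{equation}
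|h(n)|\le\sqrt2\,\delta RB^k|2-n|^{k+p}e^{\Gamma K(1+2t^2)}.
\label{eq:right}
\end{equation}

On the left edge, Eq.~\eqref{eq:line} applies to $\mu=rn$ with $s=rt$. It gives $w(\mu)\le B|2-n|$ and $\hat\mu/r\ge1$. The value $y(\hat\mu/r)$ in Eq.~\eqref{eq:cont1} is thus a laser-driven average, and Eq.~\eqref{eq:hypa} yields
\begin{equation}
|y(n)|\le RB^k|2-n|^ke^{\Gamma K(1/r+2rt^2)}.
\end{equation}
By Eq.~\eqref{eq:hypa}, the polynomial in Eq.~\eqref{eq:h} has modulus at most $R|2-n|^{p-1}$. Since $|2-n|\ge2$ on this edge,
\begin{equation}
|h(n)|\le RB^k|2-n|^{k+p}e^{\Gamma K(1/r+2rt^2)}.
\label{eq:left}
\end{equation}

\subsection{Interpolation}

Let $\zeta=2\Gamma K/(1-\eta)$. The exponents in Eqs.~\eqref{eq:right} and~\eqref{eq:left} are both at most $\Gamma K/\eta+\zeta t^2$. Consider
\begin{equation}
\Phi(n)=\frac{h(n)}{(2-n)^{k+p}}\,e^{\zeta(n-n_+)(n+n_-)},
\end{equation}
which is holomorphic on a neighborhood of the strip. Its last factor has modulus $e^{-\zeta t^2}$ on both edges. With $M=\sqrt2RB^ke^{\Gamma K/\eta}$, we thus have $|\Phi|\le M$ on the left edge and $|\Phi|\le\delta M$ on the right edge.

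Inside the strip, $w(rn)\le K(1+2r|n|)$. Moreover, $y$ is bounded on $[0,1]$ and obeys Eq.~\eqref{eq:hypa} beyond. Equation~\eqref{eq:cont1} then shows that $\Phi$ grows at most like $e^{\mathrm{const}\times t^2}$. By the Phragm\'en--Lindel\"of principle, $\Phi$ is bounded on the strip, and the three-lines theorem~\cite{Rudin} gives
\begin{equation}
|\Phi(0)|\le M\delta^{\vartheta},\qquad\vartheta=\frac{n_-}{n_++n_-}.
\end{equation}
By Eq.~\eqref{eq:K},
\begin{equation}
1-\eta-\vartheta=\frac{2\eta(1-\eta)}{K-1+2\eta}\le\frac1{\ln(1/\delta)},
\end{equation}
so $\delta^\vartheta\le e\,\delta^{1-\eta}$. Finally, $\zeta n_+n_-\le\Gamma K/(2\eta)$, and therefore
\begin{equation}
|h(0)|\le\sqrt2\,e\,2^p(2B)^ke^{3\Gamma K/(2\eta)}\delta^{1-\eta}R.
\end{equation}
Since $\sqrt2\,e<4$, this proves Eq.~\eqref{eq:II}.

\section{Photon statistics of attenuated squeezed vacuum}
\label{app:bsv}

The photon statistics of Gaussian states are well known~\cite{Dodonov}. We need a form suited to comparing two of them. A centered Gaussian state with principal quadrature variances $1+2s_\pm$ has
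\begin{equation}
\sum_mP_mz^m=\prod_\pm[1+(1-z)s_\pm]^{-1/2}.
\end{equation}
Set $z_\pm=s_\pm/(1+s_\pm)$ and
\begin{equation}
x=1-\frac{z_-}{z_+}=\frac{s_+-s_-}{s_+(1+s_-)}.
\end{equation}
We use the identity
\begin{equation}
\prod_\pm(1-zz_\pm)^{-1/2}
=\frac2\pi\int_0^{\pi/2}\!\frac{\dd\varphi}{1-zz_+(1-x\sin^2\varphi)} .
\end{equation}
Expanding in $z$ and substituting $t=x\sin^2\varphi$ gives
\begin{equation}
\begin{gathered}
P_m=\frac{z_+^{m+1/2}}{\sqrt{s_+-s_-}}\,I_m(x),\\
I_m(x)=\frac1\pi\int_0^x\frac{(1-t)^m\dd t}{\sqrt{t(1-t/x)}}.
\end{gathered}
\label{eq:Pm}
\end{equation}

For a squeezed vacuum with smallest variance $v$, we have $v+1/v=4\bar n+2$, so $1/v\ge4\bar n+1\ge5$. After the loss, $s_\pm=\eta(v^{\mp1}-1)/2$. For the Husimi mixture, denoted by primes, $s_\pm'=s_\pm+\eta$. The difference $s_+-s_-$ is the same for both states. Furthermore,
\begin{equation}
0\le\ln\frac{z_+'}{z_+}\le\frac1{s_+}-\frac1{s_+'}
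=\frac{4}{\eta(v^{-2}-1)}\le\frac1{4\eta\bar n^2}.
\label{eq:zratio}
\end{equation}

It remains to compare $I_m$ at the two arguments
\begin{equation}
x=\frac{1+v}{1-\eta(1-v)/2},\quad x'=\frac{1-v}{1+\eta(1+v)/2}.
\end{equation}
Both lie in $[\frac12,\,2-\frac45(1-\eta)]$, because $v\le1/5$. For any $x$ in this interval, split the integral at $t=1/4$, and let
\begin{equation}
Z_m=\frac1\pi\int_0^{1/4}\frac{(1-t)^m}{\sqrt t}\dd t\ge\frac{11}{12\pi\sqrt m}.
\end{equation}
The inequality follows by restricting to $t\le1/(4m)$ and using $(1-t)^m\ge1-mt$.

For $t\le1/4$, we have $1\le(1-t/x)^{-1/2}\le1+2t$. The mean of $t$ under the weight $(1-t)^mt^{-1/2}$ is $1/(2m+3)$ on $[0,1]$, and it is smaller on $[0,1/4]$. This part of $I_m$ thus lies between $Z_m$ and $(1+1/m)Z_m$.

For $1/4\le t\le x$, we have $|1-t|\le1-(1-\eta)/4$. Since $I_0(x)=\sqrt x\le\sqrt2$, this part has modulus at most
\begin{equation}
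\sqrt2\,e^{-(1-\eta)m/4}\le5\sqrt m\,e^{-(1-\eta)m/4}Z_m\le\frac{Z_m}{4m}.
\end{equation}
The last step uses $(1-\eta)m\ge6\ln m+12$ and $5e^{-3}<1/4$.

Both $I_m(x)/Z_m$ and $I_m(x')/Z_m$ therefore lie in $[1-\frac1{4m},\,1+\frac5{4m}]$, and their logarithms differ by at most $2/m$. Combining this with Eqs.~\eqref{eq:Pm} and~\eqref{eq:zratio}, and with $m+\frac12\le2m$, proves Eq.~\eqref{eq:III}.

\section{Cancellation of the Stark phase}
\label{app:stark}

In the mean-field ansatz, each atom evolves into a state $\ket{\phi_{\al}}$ under the classical field $\bm E_{\al}(t)=\sum_i\alpha_i\bm g_i(t)+\mathrm{c.c.}$, with mean dipole $\bm d_{\al}(t)$. The field ends in $D(\al)\ket{N\bm\gamma_{\al}}$. For the coupling in Eq.~\eqref{eq:H}, the amplitude radiated by one atom into mode $i$ is
\begin{equation}
\gamma_{\al,i}=-\frac i\hbar\int\dd t\,\bm g_i^*(t)\cdot\bm d_{\al}(t).
\label{eq:gamma}
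\end{equation}
Unitarity requires that the overlap of two such final states, divided by $\braket*{\be}{\al}$, equal one.

Let $\bm\xi=\al-\be$. Normal ordering gives $D^\dagger(\be)D(\al)=\braket*{\be}{\al}\,e^{\bm\xi\cdot\bm b^\dagger}e^{-\bm\xi^*\cdot\bm b}$, so this ratio is
\begin{equation}
\begin{gathered}
f_\mathrm{ov}=\left(\braket*{\phi_{\be}}{\phi_{\al}}\,e^{t_2}\right)^N
\braket*{\bm\gamma_{\be}}{\bm\gamma_{\al}}^{N^2},\\
t_2=\bm\xi\cdot\bm\gamma_{\be}^*-\bm\xi^*\cdot\bm\gamma_{\al}.
\end{gathered}
\end{equation}
The Schr\"odinger equation implies $i\hbar\,\partial_t\braket*{\phi_{\be}}{\phi_{\al}}=\bm E_{\bm\xi}\cdot\mel*{\phi_{\be}}{\bm d}{\phi_{\al}}$. For a response that is smooth in the amplitude, this and Eq.~\eqref{eq:gamma} give
\begin{align}
\ln\braket*{\phi_{\be}}{\phi_{\al}}&=-\frac i\hbar\int\dd t\,\bm E_{\bm\xi}\cdot\bm d_{\al}+O(|\bm\xi|^2),\\
t_2&=+\frac i\hbar\int\dd t\,\bm E_{\bm\xi}\cdot\bm d_{\al}+O(|\bm\xi|^2).
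\end{align}
The terms of order $N|\bm\xi|$, which contain the Stark phase, cancel identically.

The radiated amplitude printed in Ref.~\cite{GMF} differs from Eq.~\eqref{eq:gamma} by a factor $i$. For a real polarizability and $\bm\xi$ in phase with $\al$, the $t_2$ given there vanishes at first order, which leaves the Stark phase uncompensated. We have not repeated the numerical calculation of that work, and the higher-order terms of the ansatz need not cancel.

\end{document}
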